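\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{{\bf C}}
\newcommand{\G}{{\bf G}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\T}{{\bf T}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hB}{\widehat{B}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\demph}[1]{{\sl #1}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\title{Discriminant coamoebas and monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

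\begin{document}

\begin{abstract}
An $A$-hypergeometric system has a local monodromy group for each regular triangulation of $A$.
Beukers showed how to glue these groups when the system has a basis of Mellin-Barnes
integrals, and he expected the result to be the full monodromy group.
We prove this, in any number of variables.
It follows from a theorem which holds for every $A$: the fundamental group of the complement of
the principal $A$-determinant is generated by the local groups and the loops lying over any
one ball of phases.
In particular, the local groups alone generate when the coamoeba is not dense.
\end{abstract}

\maketitle

\section*{Introduction}

The solutions of an $A$-hypergeometric system~\cite{GKZ89} are well understood in two kinds of
regions.
Where the moduli of the variables are extreme, they are given by series whose monodromy is known.
Where the phases of the variables are suitably restricted, some of them are given by
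Mellin-Barnes integrals~\cite{Nilsson}, which have no monodromy at all.
A region of the second kind meets every region of the first kind.
When the integrals form a basis, Beukers~\cite{Beukers} used this to write the local monodromy
groups of all the series in one basis.
He presumed that they generate the full monodromy group, and left this open.
The difficulty is that little is known about the fundamental group of the complement of the
singular locus.

Let $A$ be a set of $N{+}1$ vectors which generate $\Z^{n+1}$ and have first coordinate $1$.
Put $d:=N{-}n$, let $B\subset\Z^d$ be Gale dual to $A$, and write $\G:=\C^*$.
The singularities of the system in $\G^{N+1}$ lie on the principal $A$-determinant
$E_A$~\cite{Adolphson,GKZ89}, whose zero set is the preimage of a hypersurface $V_A\subset\G^d$
under a homomorphism $\beta\colon\G^{N+1}\to\G^d$.
Set $U_A:=\G^d\smallsetminus V_A$.
The vertices $\nu$ of the Newton polytope of $V_A$ correspond to the regular triangulations of
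$A$~\cite{GKZ94}.
Let $U_\nu\subset U_A$ be the set where the term of the equation of $V_A$ with exponent $\nu$ has
modulus greater than the sum of the moduli of the other terms.
It retracts to a compact torus.

Let $\Omega$ be an open ball in the torus $\T^d$ of phases, and call $\Arg^{-1}(\Omega)\subset\G^d$
its \demph{sector}.
A \demph{local loop} is a loop in $U_A$ which starts at a base point in the sector, travels
within the sector to some $U_\nu$, makes a loop there, and returns the way it came.
Our main result requires nothing of $A$ or $\Omega$.

\begin{itheorem}\label{T:pi1}
The fundamental group of $U_A$ is generated by the local loops and the loops contained in the
sector of $\Omega$.
In particular, if $\Omega$ misses the coamoeba $\Arg(V_A)$, then the local loops generate.
\end{itheorem}

A Mellin-Barnes basis is single-valued on a sector, and so we obtain what Beukers expected.

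\begin{itheorem}\label{T:Beukers}
If an $A$-hypergeometric system has a basis of Mellin-Barnes integrals, then its local monodromy
groups, glued by this basis, generate its monodromy group.
\end{itheorem}

Thus the combinatorial algorithm of~\cite{Beukers} computes the whole monodromy group whenever it
applies.

When $d=2$, Nilsson and Passare~\cite{NP10} proved that the discriminant coamoeba and the zonotope
$Z_B$ together cover $\T^2$ exactly $n!\vol(A)$ times.
Passare and Sottile~\cite{PS} gave a homological proof, with the gluing of local monodromy groups
as their motivation, and Nisse and Sottile~\cite{NS} studied the coamoeba for larger $d$.
These papers locate the phases over which gluing is possible, but do not determine the group
obtained.
For quasi-symmetric $B$, where $V_A$ is an arrangement of translated subtori, the fundamental group
was studied by Kite~\cite{Kite}, who also raised the question of its generation by loops near the
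toric limit points, and the monodromy was computed by \v{S}penko and Van den Bergh~\cite{SVdB}.
Forsg{\aa}rd and Matusevich~\cite{FM} gave conditions under which adding points to $A$ does not
change the monodromy group.

To prove Theorem~\ref{T:pi1} we take a covering of $U_A$ with a section over a sector and enlarge
the sector.
By Kapranov's parametrization~\cite{K91}, the only obstructions lie over certain hyperplanes of
phases, and near certain translated subtori $x^\lambda=\kappa$.
We make $\tau=x^\lambda/\kappa-1$ a new coordinate.
In this coordinate the discriminant is asymptotically homogeneous, and its leading part is a
hypersurface of the same kind with one variable fewer.
Crossing the hyperplane amounts to enlarging the sector $\Im\tau<0$, which is possible by
induction.
The sweeping argument is modeled on Zerner's theorem on continuation across non-characteristic
boundaries~\cite{Zerner}.
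The smaller vector configurations which appear are those used by Kite and Segal~\cite{KS} to study
where discriminants meet the toric boundary.

Section~\ref{S:prelim} contains preliminaries on coverings and Laurent polynomials.
In Section~\ref{S:horn} we define a class of hypersurfaces suited to the induction and construct
their local models.
Section~\ref{S:continuation} proves the continuation theorem, from which we deduce
Theorems~\ref{T:pi1} and~\ref{T:Beukers} in Section~\ref{S:monodromy}.

\section{Sectors and coverings}\label{S:prelim}

Let $f$ be a non-zero Laurent polynomial on $\G^d$ with zero set $V$ and complement $U$.
For $w\in\Q^d$ and $t>0$ put $t^w:=(t^{w_1},\dotsc,t^{w_d})$.
The \demph{initial form} $\ini_wf$ is the leading coefficient of $f(t^wx)$ as $t\to0$, and $U_w$ is
the complement of its zero set.
If $K\subset U_w$ is compact, then $t^wK\subset U$ for small $t$.
Distances, balls, and gradients in a torus are taken in logarithmic coordinates.
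The \demph{conormal} at a smooth point of $V$ is the vector $s\neq0$, unique up to scale, for which
$\langle s,d\log x\rangle$ vanishes on the tangent space.

For a convex open set $\Omega\subset\R^d$, the \demph{tube} $T(\Omega):=\R^d+i\Omega$ maps to $\G^d$
by the exponential.
When $\Omega$ is small we identify the tube with its image, a sector.

Let $Y\to U$ be a covering, of any degree.
By a \demph{section over} a set $S$ in $\C^d$ or $\G^d$ we mean a continuous lift to $Y$ of the part
of $S$ lying over $U$.
A complex hypersurface does not disconnect, so a section over a connected open set is determined
by one of its values.
Given a section $\sigma$ over a tube, a loop in $U$ based in that tube \demph{closes} if its lift
starting on $\sigma$ is a loop.
This property is preserved by homotopies whose base point stays in the tube.
The closing loops at a given base point form a subgroup of $\pi_1(U)$ containing the loops in the
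tube, and every such subgroup comes from a pair $(Y,\sigma)$.

\begin{definition}\label{D:trivial}
The section $\sigma$ is \demph{trivial in the direction} $w\neq0$ if, for every loop $\gamma$ in
$U_w$ based in the tube, $t^w\gamma$ closes for all small $t$.
This persists when $\sigma$ is extended to a larger tube, as any two base points are joined by a
path in that tube lying over $U_w$.
\end{definition}

We will use the following forms of the theorems of Zariski and Hartogs.

\begin{lemma}\label{L:hartogs}
\begin{enumerate}
\item Write points of $\G^d$ as $(z,y)\in\G\times\G^{d-1}$.
There is a hypersurface $Z_0\subset\G^{d-1}$ such that, for any hypersurface $Z\supset Z_0$ and
$y\notin Z$, the group $\pi_1(U)$ is generated by loops in the line $\G\times\{y\}$ and by
\demph{outer loops} $\{z\}\times\gamma$, where $\gamma$ is a loop avoiding $Z$ and $|z|$ exceeds the
moduli of all roots of $f$ over $\gamma$.
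\item Let $\Delta$ be a closed disc, $P$ a ball, and $X$ an analytic hypersurface near $\Delta\times P$
which misses $\partial\Delta\times P$.
For generic $p\in P$, the loops in $\Delta\times\{p\}$ generate
$\pi_1((\Delta\times P)\smallsetminus X)$.
\item Let $\Delta$ be an open disc with a collar $\Delta'$ of its boundary, let $P$ be connected and
open, and let $P_0\subset P$ be open and non-empty.
Given a covering of the complement of a hypersurface $X\subset\Delta\times P$, any section over
$(\Delta'\times P)\cup(\Delta\times P_0)$ extends to $\Delta\times P$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and (2), deleting the fibers over a suitable hypersurface in the base leaves a fiber bundle
whose fundamental group surjects onto the one in question.
This bundle has a section outside the roots, which gives (1).
In (2) we may take the section to be constant in $\partial\Delta$, and then its loops contract.

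For (3), let $Z$ be the proper analytic set of $p$ with $\Delta\times\{p\}\subset X$.
The points of $P\smallsetminus Z$ near which the section extends over $\Delta$ form a non-empty open
set.
It is closed in $P\smallsetminus Z$, by (2) applied to a circle in the collar that avoids $X$.
So it is all of $P\smallsetminus Z$, and over $Z$ there is nothing to extend.
\end{proof}

\begin{lemma}\label{L:tangent}
Suppose that holomorphic functions $g_k$ converge locally uniformly to $g\not\equiv0$.
Every smooth point of $\{g=0\}$ is a limit of smooth points of $\{g_k=0\}$, with convergence of the
tangent spaces.
\end{lemma}

\begin{proof}
Choose coordinates in which $\{g=0\}$ is $\{z_1=0\}$.
The largest real part $\phi_k$ of a nearby root $z_1$ of $g_k$ is a plurisubharmonic function of the
other coordinates, and $|\phi_k|\leq\epsilon_k\to0$.
As $2|\nabla\phi_k|^2$ is at most the Laplacian of $(\phi_k+\epsilon_k)^2$, we have
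$\nabla\phi_k\to0$ in $L^2_{\rm loc}$.
Almost everywhere, $\nabla\phi_k$ is the gradient of the real part of a holomorphic root whose graph
consists of smooth points.
\end{proof}

For a non-zero Laurent polynomial $g$, let $\|g\|(y)$ be the largest modulus of a term of $g$ at $y$.
Call $y$ \demph{$\delta$-regular} if $|g(y)|\geq\delta\|g\|(y)$.
A ball about such a point, of radius depending only on $g$ and $\delta$, consists of
$\frac{\delta}{2}$-regular points.

\begin{lemma}\label{L:regular}
Let $g$ be a non-zero Laurent polynomial and let $u,\omega$ be rational vectors.
\begin{enumerate}
\item For each $r>0$ there is a $\delta>0$ such that every point is the center of a linear complex disc of
radius less than $r$ whose boundary is $\delta$-regular.
\item For each $r>0$ there is a $\delta>0$ such that every ball of radius $r$ contains a point $y$
with $\rho^uy$ $\delta$-regular for all $\rho>0$.
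\item If $u$ and $\omega$ are independent, then every non-empty open set contains a point $y$ for
which there are $\delta,t_0>0$ with $\rho^ut^\omega y$ $\delta$-regular for all $\rho>0$ and $0<t\leq t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The normalized translates $g(y\,\cdot)/\|g\|(y)$ lie in a compact set of non-zero polynomials.
This gives (1), and also (2) when $u=0$.

When $u\neq0$ we may assume that it is a multiple of the first basis vector, and write
$g=\sum g_j(y')y_1^j$.
By compactness, we may choose $y'$ to be uniformly regular for every non-zero $g_j$.
Then choose $\arg y_1$ at a definite distance from the arguments of the roots $\alpha$ of $g(\cdot,y')$.
Along the ray we have $|y_1-\alpha|\geq c(|y_1|+|\alpha|)$, and multiplying these inequalities gives
$|g|\geq c'\max_j|g_jy_1^j|$.
This proves (2).

For (3), scale $u,\omega$ to be integral and choose $y$ generic, so that no coefficient of the Laurent
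polynomial $g(\rho^ut^\omega y)$ in $(\rho,t)$ vanishes accidentally.
After rotating $y$ slightly in the directions $u$ and $\omega$, no edge polynomial of its Newton
polygon has a positive zero.
Then $|g|/\|g\|$ is bounded below outside a compact set of positive $(\rho,t)$.
\end{proof}

\section{Horn hypersurfaces and their local models}\label{S:horn}

Let $B\subset\Z^d$ be any finite multiset which spans $\R^d$ and has sum zero.

\begin{definition}\label{D:horn}
A vector $l\in\Z^d$ is \demph{admissible} for a non-zero $s\in\C^d$ if $\langle l,b\rangle=0$ for each
$b\in B$ with $\langle s,b\rangle=0$.
Consider the equations
\begin{equation}\label{Eq:horn}
  x^l\ =\ \Psi_l(s)\ :=\prod_{\langle l,b\rangle\neq0}\langle s,b\rangle^{\langle l,b\rangle}
  \qquad\mbox{for all $l$ admissible for $s$}\,.
\end{equation}
A hypersurface $V\subset\G^d$ (possibly reducible or empty) is \demph{Horn} for $B$ if~\eqref{Eq:horn}
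holds at each smooth point $x$, with $s$ its conormal.
For a non-zero $v\in\Z^d$, it is \demph{Horn relative to $v$} if this holds whenever
$\langle s,v\rangle\neq0$.
\end{definition}

If $l$ is admissible for $s$, then it is admissible near $s$ and $\Psi_l$ is continuous there.
So it suffices to check these conditions on a dense subset of $V$.
When $d=1$ the two notions agree, and a Horn hypersurface has at most one point.

\begin{example}\label{Ex:EA}
The hypersurface $V_A$ is Horn for the Gale dual $B=\{b_a\mid a\in A\}$.
This is Kapranov's computation~\cite{K91}.
The factors of $E_A$ are the discriminants of faces $\Gamma$ of $A$~\cite[Ch.~10]{GKZ94}.
At a general zero $c$ of such a factor, $\sum_{a\in\Gamma}c_a\zeta^a$ has a singular point $\zeta$ in the
torus, and the tangent hyperplane is $\sum_{a\in\Gamma}\zeta^a\,dc_a=0$.
The conormal $s$ at $x=\beta(c)$ therefore has $\langle s,b_a\rangle=c_a\zeta^a$ for $a\in\Gamma$ and
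$\langle s,b_a\rangle=0$ otherwise.
An admissible $l$ gives a relation $\sum_{a\in\Gamma}\langle l,b_a\rangle a=0$, and so
$\Psi_l(s)=\prod_ac_a^{\langle l,b_a\rangle}=x^l$.
\end{example}

\begin{lemma}\label{L:initial}
Let $V=\{f=0\}$ be Horn for $B$, with $d\geq2$, and let $w\neq0$ be a multiple of the first basis vector.
Then $\{\ini_wf=0\}=\G\times V'$, where $V'$ is Horn for the projection of $B$ to $\Z^{d-1}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:tangent}, a smooth point of $\{\ini_wf=0\}$ and its conormal are limits of points $x_k$
with $t_k^wx_k\in V$ and their conormals.
When $\langle l,w\rangle=0$ we have $(t_k^wx_k)^l=x_k^l$, so~\eqref{Eq:horn} passes to the limit.
\end{proof}

For the rest of this section, $d\geq2$ and $V$ is Horn relative to $v$, with reduced equation $f$.
Let $\lambda\in\Z^d$ be primitive with $\langle\lambda,v\rangle\neq0$, and suppose that $\lambda^\perp$ is
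spanned by elements of $B$.
Choose monomial coordinates $x=(x_0,y)\in\G\times\G^{d-1}$ with $x_0=x^\lambda$, write
$b=(b_0,b')$ accordingly, and set
\[
  \kappa\ :=\ \prod_{b_0\neq0}b_0^{b_0}\,,\qquad
  u\ :=\ \sum_{b_0=0}b'\,,\qquad\mbox{and}\qquad
  \tau\ :=\ \frac{x_0}{\kappa}-1\,.
\]
Up to a monomial, $f=\tau^eF(\tau,y)$, where $e\in\{0,1\}$ and $F=\sum_jF_j(y)\tau^j$ is divisible by
neither $\tau$ nor $\tau+1$.
By a \demph{root at $y$} we mean a root of $F(\cdot,y)$.
Let $\Xi(y)$ be the product of the non-zero $F_j$ and the discriminant of $F$ in $\tau$ (taken to be $1$
if $F$ does not involve $\tau$).
Regularity will always refer to $\Xi$.

If $t^\omega y$ is $\delta$-regular for all small $t$, then $\ini_\omega\Xi(y)\neq0$, so that
$\ini_{(0,\omega)}f$ does not vanish identically over $y$.
Hurwitz's Theorem then gives the following, for any open $O\subset\C\smallsetminus\{0,-1\}$.
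\begin{equation}\label{Eq:hurwitz}
  \mbox{If $O$ contains no root at $t^\omega y$ for all small $t$, then
  $O\times\{y\}\subset U_{(0,\omega)}$.}
\end{equation}

The next lemma says that the small roots, and their differences, are nearly homogeneous of degree one
for the action of $\rho^u$.

\begin{lemma}\label{L:scaling}
For each $\delta>0$ there is a $C$ such that the following hold for all sufficiently small $\epsilon>0$.
\begin{enumerate}
\item At a $\delta$-regular point, every root satisfies $|\nabla\log\tau|\leq C$.
If $u=0$, then every root has $|\tau|>\epsilon$.
\item Suppose that $\rho^uy$ is $\delta$-regular for $0<\rho\leq\rho_1$, and let $\tau(\rho)$ be a
continuous choice of root at $\rho^uy$ with $|\tau(\rho_1)|\leq\epsilon$.
Then $|\tau(\rho)|$ is increasing, $\tau(\rho)/\rho$ has a limit $z\neq0$ as $\rho\to0$, and
\[
   \Bigl|\log\frac{\tau(\rho_1)}{\rho_1z}\Bigr|\ \leq\ 2C|\tau(\rho_1)|\,.
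\]
Distinct such roots have distinct limits.
\end{enumerate}
\end{lemma}

\begin{proof}
On a ball of fixed radius about a $\delta$-regular point the roots are holomorphic, distinct, and
non-zero.
Let $\tau_1\neq\tau_2$ each be a root or the function $0$, and put $\phi:=\tau_1-\tau_2$.
On a short segment which is straight in the coordinates $y$, the function $\Im\phi$ is analytic and
semialgebraic of bounded degree.
It thus vanishes identically or at a bounded number of points.
Hence $\arg\phi$ has bounded oscillation on a smaller ball of fixed radius.
As it is harmonic, we obtain $|\nabla\log\phi|\leq C$ at the center.

The conormal to the graph of a root is $s=(1,s')$ with $s'=-\nabla\tau/(1+\tau)$.
When $|\tau|\leq\epsilon$, this is close to $\lambda=(1,0)$.
So $\langle s,v\rangle\neq0$, the vector $\lambda$ is admissible, and~\eqref{Eq:horn} reads
\[
  1+\tau\ =\ \prod_{b_0\neq0}\Bigl(1+\frac{\langle s',b'\rangle}{b_0}\Bigr)^{b_0}
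  \ =\ 1-\langle s',u\rangle+O(|s'|^2)\,.
\]
By the implicit function theorem, $\tau=\Theta(\nabla\tau)$ for one holomorphic germ
$\Theta(p)=\langle p,u\rangle+O(|p|^2)$.
The function $0$ satisfies this equation too.
Subtracting the equations for $\tau_1$ and $\tau_2$, dividing by $\phi$, and enlarging $C$, we obtain
\begin{equation}\label{Eq:scaling}
  \bigl|\langle\nabla\log\phi,u\rangle-1\bigr|\ \leq\ C\max(|\tau_1|,|\tau_2|)\ \leq\ \tfrac12
  \qquad\mbox{when }|\tau_1|,|\tau_2|\leq\epsilon\,.
\end{equation}
This is impossible if $u=0$, which completes the proof of (1).

Along the ray in (2), $\langle\nabla\log\phi,u\rangle=d\log\phi/d\log\rho$.
Taking $\tau_2=0$ shows that $|\tau(\rho)|$ is increasing and at most $|\tau(\rho_1)|\sqrt{\rho/\rho_1}$.
The error in~\eqref{Eq:scaling} is therefore integrable against $d\rho/\rho$, and $\phi/\rho$ has a
non-zero limit.
The assertions follow.
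\end{proof}

Suppose now that $u\neq0$.
Put $\iota_\rho(z,y):=(\rho z,\rho^uy)$, regarded as a point $(\tau,y)$, and let $\hF(z,y)$ be the
leading coefficient of $F\circ\iota_\rho$ as $\rho\to0$.
The \demph{local model} is
\[
  \hU\ :=\ \{(z,y)\in\G\times\G^{d-1}\mid\hF(z,y)\neq0\}\,.
\]
It is invariant under the scalings $(z,y)\mapsto(cz,c^uy)$ for $c\in\G$, and $\iota_\rho$ maps any
compact subset of $\hU$ into $U$ when $\rho$ is small.
Let $P\subset\G^{d-1}$ be the set where $\ini_u\Xi\neq0$, and let
$\hB:=\{b'\mid b_0=0\}\cup\{-u\}$, which spans $\R^{d-1}$ and has sum zero.

\begin{lemma}\label{L:model}
\begin{enumerate}
\item For $y\in P$, the roots of $\hF(\cdot,y)$ are simple and non-zero.
They are the limits of $\tau/\rho$, as $\tau$ runs over the roots at $\rho^uy$ with $|\tau|\leq\epsilon$.
On compact subsets of $P$, both $\epsilon$ and the convergence are uniform.
\item A translate of the hypersurface $\{y\mid\hF(-i,y)=0\}$ is Horn for $\hB$ relative to $u$.
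\end{enumerate}
\end{lemma}

\begin{proof}
For $y$ in a compact subset of $P$ and $\rho$ small, $\rho^uy$ is uniformly regular.
The non-zero coefficients of $\hF$ are among the $\ini_uF_j$, so they do not vanish on $P$ and the roots
of $\hF$ are locally bounded.
Now (1) follows from Lemma~\ref{L:scaling}(2) and Hurwitz's Theorem.

A component of $\{\hF=0\}$ which does not involve $z$ is invariant under $y\mapsto c^uy$, so its
conormals are orthogonal to $u$.
At a general point, any other component is the graph of a root $z(y)$ over $P$.
Its slice $z(y)=-i$ has conormal $\hat s:=-\nabla z$, and homogeneity gives
$\langle\hat s,-u\rangle=z=-i$.
The conormal $(1,s')$ of the corresponding root at $\rho^uy$ satisfies $s'/\rho\to\hat s$.
If $l$ is admissible for $\hat s$ with respect to $\hB$, then $(0,l)$ is admissible for $(1,s')$ when
$\rho$ is small.
Dividing~\eqref{Eq:horn} by $\rho^{\langle l,u\rangle}$ and letting $\rho\to0$ gives
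\[
  y^l\ =\ \prod_{b_0\neq0}b_0^{\langle l,b'\rangle}\cdot
  \prod_{b_0=0}\langle\hat s,b'\rangle^{\langle l,b'\rangle}
  \ =\ \eta^l\prod_{b\in\hB}\langle\hat s,b\rangle^{\langle l,b\rangle}\,,
\]
where $\eta:=(-i)^u\prod_{b_0\neq0}b_0^{b'}\in\G^{d-1}$, and factors with exponent zero are omitted.
\end{proof}

Components not involving $z$ are the reason for the relative notion in Definition~\ref{D:horn}.

\begin{example}\label{Ex:F4}
For Appell's system $F_4$, the multiset $B$ has two copies each of $(1,0)$, $(0,1)$, and $(-1,-1)$, and
$f=(1-x_0)^2-2y(1+x_0)+y^2$.
With $\lambda=(1,0)$ we have $\kappa=1$, $u=2$, and $\hF=z^2-4y$.
The slice $z=-i$ is the single point $y=-1/4$, and $\hB=\{1,1,-2\}$.
\end{example}

\section{Continuation across the coamoeba}\label{S:continuation}

The goal of this section is the following theorem.

\begin{theorem}\label{Th:continuation}
Let $d\geq2$ and let $V\subset\G^d$ be a translate of a hypersurface which is Horn relative to $v$.
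Let $\sigma$ be a section over $T(\Omega)$ which is trivial in every direction not parallel to $v$.
Then there is a ball $\Omega_1\subset\Omega$ such that the restriction of $\sigma$ to $T(\Omega_1)$
extends to $T(\Omega_1+[0,2\pi]v)$.
\end{theorem}

We may assume that $V$ itself is Horn relative to $v$.
A \demph{wall} is a hyperplane $\langle\lambda,\theta\rangle=k\pi$ in $\R^d$, where $k\in\Z$, $\lambda$ is
primitive, and $\lambda^\perp$ is spanned by elements of $B$.
The walls form a locally finite arrangement.
We first locate the obstructions to extending a section.

\begin{lemma}\label{L:contact}
Let $\sigma$ be a section over the tube of a ball $\Omega_0$, and let $\theta\in\partial\Omega_0$ have
outward unit normal $\xi$ with $\langle\xi,v\rangle\neq0$.
Suppose that $\sigma$ does not extend to the tube of any ball about $\theta$.
Then there are points $p_k\in\R^d+i\theta$ and radii $r_k\to0$ such that $\sigma$ does not extend to the ball of
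radius $r_k$ about $p_k$, and
\[
  \exp\langle l,p_k\rangle\ \longrightarrow\ \Psi_l(\xi)\qquad\mbox{for all $l$ admissible for $\xi$}\,.
\]
In particular, $\theta$ lies on a wall.
\end{lemma}

\begin{proof}
Extensions to balls of one fixed radius about all points of $\R^d+i\theta$ would glue, as the
intersection of two such balls is empty or is convex and meets $T(\Omega_0)$.
This gives $p_k$ and $r_k$.
After passing to a subsequence, suitable multiples $g_k$ of $f(\exp(p_k+p))$ converge to a function
$g(p)\not\equiv0$.
We have $g(0)=0$, for otherwise a fixed ball about $p_k$ would miss $V$.
Let $q$ be the homogeneous part of lowest degree of $g$ at $0$.

Suppose that $q(a)\neq0$ for some $a\in\C^d$ with $\langle\xi,a\rangle=0$.
Write $p=za+p'$, with $p'$ in a complex hyperplane which contains $\xi$ but not $a$.
For a small $c>0$ and all small $r>0$, the function $g$ has no zero with $|z|=r$ and $|p'|\leq cr$.
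Fix $r$ so small that the discs $|z|\leq r$ over $p'$ near $-\frac{1}{2}icr\xi$ lie in $T(\Omega_0)-p_k$.
This is possible, as they have depth about $cr/2$ below the tangent plane of $\Omega_0$, from which
$\partial\Omega_0$ deviates by $O(r^2)$.
For large $k$, Lemma~\ref{L:hartogs}(2) applies to $\{g_k=0\}$ and extends $\sigma$ to a neighborhood of
$p_k$ of fixed size, a contradiction.

Thus the complex hyperplane $\xi^\perp$ is a component of $\{q=0\}$.
Apply Lemma~\ref{L:tangent} to the rescalings of $g$ converging to $q$, and then to $g_k\to g$.
Along a subsequence we obtain smooth points of $V$ whose distance to $\exp(p_k)$ tends to zero and whose
conormals tend to $\xi$.
These satisfy~\eqref{Eq:horn}, which gives the limit.
Finally, $B\cap\xi^\perp$ lies in a hyperplane $\lambda^\perp$ spanned by elements of $B$.
Then $\lambda$ is admissible for $\xi$ and $\Psi_\lambda(\xi)$ is real, so
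$\langle\lambda,\theta\rangle\in\pi\Z$.
\end{proof}

We now cross a wall.

\begin{lemma}\label{L:wall}
Suppose that $d=2$, or that Theorem~$\ref{Th:continuation}$ holds in dimension $d{-}1$.
Let $\theta$ lie on a wall with normal $\lambda$, where $\langle\lambda,v\rangle\neq0$.
Let $\sigma$ be a section over the tube of a convex open set which contains all $\theta'$ near $\theta$ with
$\langle\lambda,\theta'-\theta\rangle<0$, and suppose that $\sigma$ is trivial in every direction in
$\lambda^\perp$.
Then $\sigma$ extends to the tube of a ball about $\theta$.
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{S:horn}.
If $\sigma$ does not extend, then $\tau\to0$ along the points $p_k$ of Lemma~\ref{L:contact}, as
$\Psi_\lambda(\lambda)=\kappa$.
So we may assume that $\langle\lambda,\theta\rangle$ is an argument of $\kappa$.
There are then $\epsilon_0\in(0,1)$ and a sector $S\subset\G^{d-1}$, centered at the $y$-part of $\theta$,
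such that $\sigma$ is defined where
\[
  |\tau|<\epsilon_0\,,\qquad\Im\tau<0\,,\qquad\mbox{and}\qquad y\in S\,.
\]
It suffices to extend $\sigma$ to $\{|\tau|<\epsilon_1\}\times S'$, for some $\epsilon_1>0$ and some
smaller concentric sector $S'$.
The numbers $\epsilon$ below are all less than $\epsilon_0$.

\step{Step 1. The radius of extension.}
For $y\in S$ with $\Xi(y)\neq0$, let $R(y)\in[0,\epsilon_0]$ be the largest $r$ such that $\sigma$ extends,
in the line over $y$, from the lower half of the disc $|\tau|<r$ to the whole disc.
If no root at $y$ has modulus $r$, then extendability to this disc is locally constant near $y$.
Consequently $R$ is continuous, the condition $R>0$ is open and closed, and if $0<R(y)<\epsilon_0$, then
$R(y)$ is the modulus of a root at $y$.

We claim that $R>0$.
By connectedness we need only check this at one point.
Put $\omega:=-u$ if $u\neq0$, and otherwise take any $\omega\neq0$.
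Choose $y\in S$ with $t^\omega y$ $\delta$-regular for all $t>0$.
For small $t$ there is no root at $t^\omega y$ with $|\tau|\leq\epsilon$.
This is Lemma~\ref{L:scaling}(1) if $u=0$.
Otherwise, Lemma~\ref{L:scaling}(2) would turn such a root into a root at $y$ of modulus $O(t)$.
By~\eqref{Eq:hurwitz}, the circle $|\tau|=\epsilon/2$ over $y$ lies in $U_{(0,\omega)}$.
Its translate closes for small $t$, and so $R(t^\omega y)>0$.

If $u=0$, it follows that $R\geq\epsilon$ at all $\delta$-regular points of $S$, and we may pass to Step~6.
Suppose that $u\neq0$.

\step{Step 2. A covering of the local model.}
Let $\hS:=\{\Im z<0\}\times S$, which is a tube.
Say that a loop $\gamma$ in $\hU$ based in $\hS$ closes if $\iota_\rho\gamma$ closes for small $\rho$.
This defines a subgroup of $\pi_1(\hU)$ containing the loops in $\hS$, and thus a covering of $\hU$ with a
section $\hat\sigma$ over $\hS$.

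Let $\gamma$ be a loop in $P$ based at $y\in S$ and let $M$ be large.
We claim that the outer loop $\{-iM\}\times\gamma$ and the circle $\{|z|=M\}\times\{y\}$ both close.
By Lemma~\ref{L:model}(1), there are no roots with $M\rho\leq|\tau|\leq\epsilon$ over $\rho^u\gamma$.
So their images under $\iota_\rho$ may be moved radially to $|\tau|=\epsilon/2$.
By~\eqref{Eq:hurwitz}, the resulting loops are the translates by $\rho^{(0,u)}$ of fixed loops in
$U_{(0,u)}$, and so they close.

\step{Step 3. Lines at infinity in the local model.}
Let $\omega\in\Q^{d-1}$ be independent of $u$, and choose a general $y\in S$ as in
Lemma~\ref{L:regular}(3).
Let $\gamma\times\{y\}$ be a loop in $\hU_{(0,\omega)}$ based in $\hS$.
We claim that $\gamma\times\{t^\omega y\}$ closes for small $t$.

A fixed neighborhood of $\gamma$ contains no root of $\hF(\cdot,t^\omega y)$ for small $t$.
If $\tau$ is a root at $\rho^ut^\omega y$ with $\tau/\rho$ near $\gamma$, then Lemma~\ref{L:scaling}(2) puts
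$\tau/\rho$ within $O(\rho)$ of a root of $\hF(\cdot,t^\omega y)$, uniformly in $t$.
Hence there are a small $\rho_0>0$ and a bounded neighborhood $O\subset\G$ of $\gamma$ such that $\rho O$
contains no root at $\rho^ut^\omega y$, for all $\rho\leq\rho_0$ and all small $t$.
The loops $\iota_\rho(\gamma\times\{t^\omega y\})$ for $\rho\leq\rho_0$ are therefore homotopic in $U$.
The one with $\rho=\rho_0$ is the translate by $t^{(0,\omega)}$ of $\iota_{\rho_0}(\gamma\times\{y\})$, which
lies in $U_{(0,\omega)}$ by~\eqref{Eq:hurwitz}.
So it closes for small $t$.

\step{Step 4. The section $\hat\sigma$ is trivial in the direction $(0,\omega)$, for $\omega$ independent of $u$.}
For general $y$, the roots of $\hF(\cdot,t^\omega y)$ have orders of magnitude $t^a$ for finitely many
rational $a$.
List these exponents, together with $0$, as $a_1<\dotsb<a_m$.
We show by induction on $j$ that $\hat\sigma$ is trivial in the direction $(a_j,\omega)$.

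This direction differs from $(0,\omega-a_ju)$ by a multiple of $(1,u)$.
Positive scalings preserve $\hU$, $\hS$, and the closing of loops.
So Step~3 applies to the loops in a general line of $\hU_{(a_j,\omega)}$.
By Lemma~\ref{L:hartogs}(1), it remains to treat outer loops $\{-iM\}\times\gamma$, and we may assume that
$\gamma$ avoids the zeroes of $\ini_\omega\ini_u\Xi$.
Then $t^\omega\gamma\subset P$ for small $t$, and the orders of magnitude of the roots are uniform along
$\gamma$.
The translated loop is $\{-iMt^{a_j}\}\times t^\omega\gamma$.
If $j=1$, it lies outside all roots and closes by Step~2.
If $j>1$, there are no roots with $Mt^{a_j}\leq|z|\leq M^{-1}t^{a_{j-1}}$ when $M$ is large.
Sliding along the negative imaginary axis carries our loop to the translate by $t^{(a_{j-1},\omega)}$ of
the loop $\{-i/M\}\times\gamma$ in $\hU_{(a_{j-1},\omega)}$, which closes by induction.

\step{Step 5. For $y\in S\cap P$, every loop in $\hU$ which lies in the line over $y$ and is based in $\hS$ closes.}
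As $\hU$ is a fiber bundle over the connected set $S\cap P$, we need only treat one general $y$.

Suppose that $d\geq3$.
Restrict the covering and $\hat\sigma$ to the slice $z=-i$.
Since $\hF$ is homogeneous, no terms cancel on setting $z=-i$, so this commutes with taking initial forms.
By Lemma~\ref{L:model}(2) and Step~4, Theorem~\ref{Th:continuation} applies to the slice with direction
$u$, and gives a ball $\Omega_1$.
Take $y$ in its sector.
The scaling $(z,y)\mapsto(-i,(-i/z)^uy)$ carries the strip
$\arg z\in[-\frac{5\pi}{2},-\frac{\pi}{2}]$ into $T(\Omega_1+[0,2\pi]u)$, and each loop in this strip is
homotopic in $\hU$ to its image.
These loops therefore close.
With the circle $|z|=M$, they generate the fundamental group of the line over $y$ in $\hU$.

Suppose that $d=2$.
By Lemma~\ref{L:model}(2), $\hF(-i,\cdot)$ has at most one zero.
So $\hF(\cdot,y)$ has no roots, or its roots are the solutions of $z^u=cy$ for some constant $c$.
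A small circle about $z=0$ closes as $R>0$, and a large one closes by Step~2.
These two circles suffice if there is at most one root.
Otherwise there are $|u|\geq2$ equally spaced roots, and for general $y$ one has $\Im z<0$.
Its meridian, reached radially from the large circle, lies in $\hS$ and so it closes.
Conjugation by the outer loop along which $y$ circles the origin rotates the roots by $2\pi/|u|$.
By Step~2, the radial meridians of all roots close.

\step{Step 6. Conclusion.}
Suppose that $y\in S$ and that $\rho^uy$ is $\delta$-regular for all $\rho>0$.
We claim that $R(y)\geq\epsilon$, which we know when $u=0$.
If $R(y)<\epsilon$, then Step~1 and Lemma~\ref{L:scaling}(2) show that $R(\rho^uy)<\epsilon$ for all
$\rho\leq1$.
Being the modulus of a root, it is $O(\rho)$ by Lemma~\ref{L:model}(1).
But that lemma and Step~5 give $R(\rho^uy)\geq M\rho$ for any $M$, once $\rho$ is small.
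This proves the claim.

By Step~1 and Lemma~\ref{L:scaling}(1), $\log R$ is uniformly Lipschitz on balls of uniformly regular points.
With Lemma~\ref{L:regular}(2), the claim implies that for every $\delta_1>0$ there is an $\epsilon_1>0$ with
$R\geq\epsilon_1$ at all $\delta_1$-regular points of a slightly smaller sector.
By Lemma~\ref{L:hartogs}(2), $\sigma$ extends to $|\tau|<\epsilon_1$ over the interior of this set of points.

Finally, let $S'$ be a still smaller sector.
By Lemma~\ref{L:regular}(1), for a suitable $\delta_1$ each $y\in S'$ is the center of a disc $\Delta$ whose
boundary lies in that interior.
Apply Lemma~\ref{L:hartogs}(3) to the discs near $\Delta$ and parallel to it, with $\tau$ as a further
parameter.
The section is defined on their collars for all $|\tau|<\epsilon_1$, and on the entire discs when
$\Im\tau<0$.
So it extends to $\{|\tau|<\epsilon_1\}\times S'$.
\end{proof}

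\begin{proof}[Proof of Theorem~$\ref{Th:continuation}$]
We use induction on $d$, so that Lemma~\ref{L:wall} is available.
Fix $L>2\pi$, and let $Q\subset\Omega$ be a small $(d{-}1)$-dimensional ball perpendicular to $v$, in general
position.
The walls meeting the cylinder $\{q+av\mid q\in Q,\ 0\leq a\leq L\}$ are then the graphs of affine
functions $\ell_1<\dotsb<\ell_m$ on $Q$, with values strictly between $\ell_0:=0$ and $\ell_{m+1}:=L$.

For $q\in Q$, let $h(q)$ be the supremum of the $a\leq L$ for which $\sigma$ continues from the tube of a
ball about $q$ to the tube of a convex neighborhood of $q+[0,a]v$.
The function $h$ is positive and lower semicontinuous, and these continuations form a section over
the tube of the region below its graph.
It suffices to show that $h=L$.

Suppose that $h>\ell_j$ on $Q$, but that $h(q_0)<\ell_{j+1}(q_0)$ for some $q_0$.
For large $K$, the function $h(q)+K|q-q_0|^2$ has its minimum at a point $q$ near $q_0$.
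As $h(q)\leq h(q_0)$, the point $\theta=q+h(q)v$ lies on no wall.
A paraboloid, and hence a ball, touches the graph of $h$ from below at $\theta$, with a normal $\xi$
satisfying $\langle\xi,v\rangle>0$.
Lemma~\ref{L:contact} continues the section past $\theta$, contrary to the definition of $h(q)$.
Thus $h\geq\ell_{j+1}$.
If $j<m$, then Lemma~\ref{L:wall} applies at each point of the graph of $\ell_{j+1}$, since no direction in
that wall is parallel to $v$.
This gives $h>\ell_{j+1}$, and the theorem follows by induction on $j$.
\end{proof}

\section{Fundamental groups and monodromy}\label{S:monodromy}

Local loops are defined for any hypersurface as they were for $V_A$.
By Example~\ref{Ex:EA}, the following contains Theorem~\ref{T:pi1}.

\begin{theorem}\label{Th:generation}
Let $V\subset\G^d$ be a Horn hypersurface and let $\Omega$ be a ball of phases.
Then $\pi_1(\G^d\smallsetminus V)$ is generated by the local loops and the loops in the sector of $\Omega$.
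\end{theorem}

\begin{proof}
We use induction on $d$.
When $d=1$ there is at most one point in $V$, and the circles near $0$ and $\infty$ generate.
Let $d\geq2$, and let $(Y,\sigma)$ correspond to the subgroup generated by the loops in the statement.
We must show that every loop closes.

We first show that $\sigma$ is trivial in each direction $w\neq0$.
By Lemma~\ref{L:initial}, in suitable coordinates $U_w=\G\times U'$, where $U'$ is the complement of a Horn
hypersurface in $\G^{d-1}$.
Apply the theorem to $U'$, using a product of balls contained in $\Omega$.
We see that $\pi_1(U_w)$ is generated by loops in the sector and by loops, reached within the sector,
on tori where one vertex term of $\ini_wf$ dominates.
For small $t$, translation by $t^w$ turns these into loops in the sector and local loops of $U$, and so they close.

Choose a primitive $v$ such that $\ini_vf$ is a monomial, and coordinates $(z,y)$ in which
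$v=(-1,0,\dotsc,0)$.
This monomial dominates for large $|z|$, so the outer loops and the large circles in the lines
$\G\times\{y\}$ are local loops.
By Theorem~\ref{Th:continuation}, for an open set of $y$ the section extends over a strip of width $2\pi$ in
the coordinate $\log z$.
With the large circle, the loops in this strip generate the fundamental group of the line over $y$ in $U$.
Lemma~\ref{L:hartogs}(1) completes the proof.
\end{proof}

Some hypothesis on $V$ is needed, as the two points $\{1,2\}\subset\G$ show.

\begin{proof}[Proof of Theorem~$\ref{T:Beukers}$]
The solutions form a local system on $\beta^{-1}(U_A)\simeq\G^{n+1}\times U_A$.
The local monodromy group of the series attached to a regular triangulation $\nu$ is the image of the
fundamental group of $\beta^{-1}(U_\nu)$~\cite[\S~2]{Beukers}, which includes the loops in the factor $\G^{n+1}$.

A Mellin-Barnes solution is an integral
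\[
  \int\ \prod_{a\in A}\Gamma(-\gamma_a-\langle s,b_a\rangle)\,c_a^{\gamma_a+\langle s,b_a\rangle}\ ds
\]
over a translate of $i\R^d$, for some parameters $\gamma_a$ and a choice of arguments $\theta_a$ of the $c_a$.
It converges absolutely and locally uniformly when $\sum_a\theta_ab_a$ is interior to the zonotope
$Z_B=\sum_a[0,\pi b_a]$, whatever the moduli $|c_a|$ may be~\cite[\S~4]{Beukers}.
This is an open condition on the phases.
A basis of such integrals is therefore holomorphic on an entire sector of $\G^{N+1}$.
Loops in that sector act trivially, and transport within it is the gluing given by the basis.
Each loop in a small sector of $U_A$ below it lifts to such a loop.
By Theorem~\ref{T:pi1}, the local groups generate the monodromy group.
\end{proof}

In dimension two the zonotope also counts the extra generators when there is no Mellin-Barnes basis.

\begin{example}
Let $d=2$ and let $\Omega$ be a small ball about a general $\theta$.
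The part of $U_A$ in its sector retracts to a plane with one puncture for each sheet of the coamoeba over
$\theta$.
By the theorem of Nilsson and Passare~\cite{NP10,PS}, the number of sheets is
\[
  n!\vol(A)\ -\ \#\bigl(Z_B\cap(\theta+2\pi\Z^2)\bigr)\,.
\]
So $\pi_1(U_A)$ is generated by the local loops and one meridian for each Mellin-Barnes integral
which is missing from a basis.

These meridians cannot always be omitted.
For the conic of Example~\ref{Ex:F4}, the normalized volume is $4$ and $Z_B$ covers $\T^2$ three times, so
there is one meridian.
The vertices of the Newton polygon are $(0,0)$, $(2,0)$, and $(0,2)$.
Thus $f$ has even winding number along every local loop, while its winding number along the meridian is one.
\end{example}

\end{document}
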